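\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prism}{Q_{\mathrm{prism}}}

\title{Scanning, Sorting, and Acyclicity:\\
Lower Bounds for Finite Cursor Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite cursor machines (FCMs) model the processing of database queries by
sequential scans. Grohe, Gurevich, Leinders, Schweikardt, Tyszkiewicz and Van
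den Bussche (ICDT 2007) asked whether some Boolean relational algebra query is
beyond the reach of every composition of sorting operations and FCMs with
$O(1)$, or even $o(n)$, bits of memory. We answer both versions positively,
with no complexity assumption. Our first result is a dichotomy: a Boolean
conjunctive query can be computed by such a composition if and only if its core
is acyclic. This extends to unions, and it holds for every memory bound that
depends only on the number $n$ of tuples. Our second result concerns databases
whose entries are integers at most $n$. We give a conjunctive query with five
atoms that needs $\Omega(n\log n)$ bits on such databases, which is, up to a
constant factor, enough to store the entire input.
\end{abstract}

\section{Introduction}

Finite cursor machines \cite{fcm} are an abstraction of the one-pass operators
of a database system. A machine reads its tables through a fixed number of
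cursors, which move forward independently. It keeps bitstrings in registers,
may apply arbitrary built-in functions to the rows it sees, and assembles
output rows from the entries of those rows. Combining a fixed number of such
machines with sorting operations gives a model of sort-based query plans.

These plans are quite capable. They evaluate all queries of the semijoin
algebra, as well as queries outside that algebra \cite{fcm}. They cannot compute
all joins, but only because their output has linear size. This reason
disappears for Boolean queries, and the paper that introduced the model posed
the following problem \cite{fcm}. \emph{Does the relational algebra contain a
Boolean query that no composition of sorting operations and FCMs with $O(1)$
bits can compute? Does it contain one even when $o(n)$ bits are allowed?}

That paper answers the first question under an assumption from parameterized
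complexity, for machines with decidable built-in operations. Its unconditional
lower bounds allow the input tables to be sorted, but not the intermediate
results. We know of no later progress on the problem. The difficulty lies in
the intermediate sorts: a change to a single row can shift a large part of a
sorted list, after which the next scan sees entirely different combinations of
rows.

We obtain the following results.
\begin{enumerate}
\item We solve the problem in both versions. Testing a graph for a triangle is
already impossible. Over an infinite universe this remains so for every bound
on the registers that is a function of the number $n$ of tuples, and for
arbitrary built-in operations.

\item We determine exactly which Boolean unions of conjunctive queries can be
computed: after minimization, all disjuncts must be acyclic. Self-joins and
relations of any arity are allowed. We deduce a classification of conjunctive
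queries with free variables.

\item We prove explicit space bounds for databases with entries in
$\{1,\dots,n\}$. Every query on the hard side of the dichotomy needs
$n^{\Omega(1)}$ bits, and one particular query needs $\Omega(n\log n)$ bits.
The latter bound is optimal. It also shows that the answer for $o(n)$ bits does
not depend on the use of large data elements.
\end{enumerate}

All our lower bounds come from one argument. Although a sort relates all its
rows to each other, the correctness of its result is witnessed by adjacent rows
alone. We find two large parts of the input such that rows derived from
different parts never appear next to each other in a sorted list, and are never
read within the same stretch of a scan. We then record which positions hold
rows derived from which part, but \emph{not} the permutations performed by the
sorts. This costs only $O(n)$ bits, and it suffices to combine two runs into a
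third. A plan that does not store enough information is thereby forced to make
an error.

Section~\ref{sec:prelims} recalls the queries and the machines.
Section~\ref{sec:results} states our three theorems, which are proved in
Sections~\ref{sec:transcript}, \ref{sec:dichotomy} and~\ref{sec:space}.
Section~\ref{sec:free} treats free variables. Earlier work is reviewed in
Section~\ref{sec:related}, and Section~\ref{sec:concl} lists some remaining
questions.

\section{Preliminaries}\label{sec:prelims}

Let $\U$ be an infinite, linearly ordered set of data elements. A \emph{row} is
a tuple over $\U$. A \emph{database} assigns a finite set of rows of the right
arity to each relation name of a finite schema. An \emph{enumeration} of a
database presents each relation as a list without duplicates. We write $[n]$
for $\{1,\dots,n\}$, and logarithms have base~$2$.

\subsection{Conjunctive Queries}

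A Boolean \emph{conjunctive query} (CQ) is a finite nonempty set of atoms
$R(v_1,\dots,v_r)$, where the $v_j$ are variables. It is true in a database if
it has a homomorphism to that database. A CQ is a \emph{core} if all its
endomorphisms are automorphisms. A Boolean \emph{union of conjunctive queries}
(UCQ) is a finite disjunction of Boolean CQs. We call it \emph{reduced} if every
disjunct is a core and there is no homomorphism from one disjunct to another.
Every UCQ is equivalent to a reduced one: replace the disjuncts by their cores
\cite{cm} and drop the redundant ones.

A CQ is \emph{acyclic} if its atoms can be arranged in a tree so that the atoms
containing any given variable form a subtree. Otherwise it is \emph{cyclic}. Its
\emph{primal graph} joins two distinct variables when they share an atom. We use
the following characterization \cite{bfmy}: a CQ is acyclic if and only if its
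primal graph has no chordless cycle of length at least four, and every clique of
that graph is contained in an atom.

\subsection{Finite Cursor Machines and Plans}

In \cite{fcm}, the steps of a machine are specified by a program over a
background structure. We allow an arbitrary transition function instead, which
can only strengthen our lower bounds.

\begin{definition}
An \emph{FCM} has finitely many cursors, each attached to one of its input lists
and placed initially at the start of that list. A \emph{state} consists of a
mode from a finite set and the contents of finitely many bitstring registers.
The initial state is fixed. The \emph{view} is the tuple of rows under the
cursors, with $\bot$ for a cursor that has left its list.

In each step, a function of the state and the view gives the next state and an
\emph{action}. The action specifies
\begin{itemize}
\item which cursors advance by one position;
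\item whether a row is appended to the output list and, if so, for each of its
columns, which entry of the view, or which of finitely many fixed constants from
$\U$, is copied there; and
\item whether the machine continues, accepts, or rejects.
\end{itemize}
A step after which the machine continues must advance some cursor that is still
on its list.
\end{definition}

Note that a machine has only finitely many actions. With $\kappa$ cursors and
input lists of total length $L$, it halts within $\kappa L+1$ steps.

\begin{definition}
A \emph{sort} rearranges a list according to a fixed total preorder on rows,
keeping tied rows in their original order. A \emph{plan} is a fixed finite
sequence of FCMs and sorts, each applied to input lists or to results of earlier
operations. The last operation is an FCM. The plan \emph{computes} a Boolean
query $Q$ if, on every enumeration of every database, this last machine accepts
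precisely when $Q$ is true.

A plan \emph{uses at most $s$ bits} on an input if the registers have total
length at most $s$ in every state that occurs. It is \emph{bounded} if there is
a function $f\colon\Nat\to\Nat$ such that it uses at most $f(n)$ bits on every
enumeration of a database with at most $n$ tuples.
\end{definition}

Lexicographic sorting, ascending or descending in each column, is a special case
of a sort, and an FCM can remove duplicates afterwards. All lists produced by a
plan have length $O(n)$. Hence the compositions of $O(1)$-FCMs or $o(n)$-FCMs
and sorting operations considered in \cite{fcm} are bounded plans.

\begin{remark}\label{rem:copy}
Some restriction on the registers is necessary. For $\U=\Nat$, a single FCM can
write its input to a register in binary and then decide any Boolean query. On a
database with at most $n$ tuples and entries in $[n]$, this takes $O(n\log n)$
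bits.
\end{remark}

\section{The Power of Scanning and Sorting}\label{sec:results}

\subsection{Main Results}

Our first theorem says that built-in operations and memory add nothing to what
semijoins already achieve for UCQs.

\begin{theorem}[Dichotomy Theorem]\label{thm:dichotomy}
For a reduced Boolean UCQ $Q$, the following are equivalent:
\begin{enumerate}
\item every disjunct of $Q$ is acyclic;
\item $Q$ is computed by a plan that uses $O(1)$ bits;
\item $Q$ is computed by a bounded plan.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:dichotomy}.
\end{proof}

\begin{example}
The query $\exists x,y,z\,(E(x,y)\land E(y,z)\land E(z,x))$ is a cyclic core,
and it is expressible in the relational algebra. No bounded plan computes it.
This answers both questions from the introduction.
\end{example}

The proof of Theorem~\ref{thm:dichotomy} selects data elements by Ramsey's
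theorem, so they may be very large. The second theorem uses small elements only.
Let $\prism$ be the Boolean CQ with atoms
\[
R(x_1,x_2,x_3),\quad S(y_1,y_2,y_3),\quad
T(x_1,y_1),\quad T(x_2,y_2),\quad T(x_3,y_3).
\]

\begin{theorem}[Space Theorem]\label{thm:space}
Let $\U=\Nat$. For a plan $P$, let $s_P(n)$ be the largest number of bits that
$P$ uses on an enumeration of a database with at most $n$ tuples and entries in
$[n]$.
\begin{enumerate}
\item If $P$ computes $\prism$, then $s_P(n)=\Omega(n\log n)$.
\item For every reduced Boolean UCQ $Q$ with a cyclic disjunct there is
$\gamma>0$ such that $s_P(n)=\Omega(n^\gamma)$ for every plan $P$ computing $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:space}.
\end{proof}

By Remark~\ref{rem:copy}, the bound in part~(1) is the largest possible for any
Boolean query.

\subsection{The Incidence Problem}

Both theorems are derived from a statement about the following problem. Its
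\emph{parameters} are a prime $p$ and positive integers $k,m,d$ with
$4d\le p^k$. Put
\[
\Sigma:=(\F_p^2)^k,\qquad D:=|\Sigma|=p^{2k},\qquad N:=md.
\]
Elements $x=((a_j,b_j))_{j\in[k]}$ and $y=((a'_j,b'_j))_{j\in[k]}$ of $\Sigma$
are \emph{incident}, written $x\sim y$, if $b_j+b'_j=a_ja'_j$ for all $j$. Each
element is incident with exactly $p^k$ elements.

There are $m$ \emph{groups}, each consisting of $d$ \emph{left slots} and $d$
\emph{right slots}. An \emph{assignment} $z$ maps these $2N$ slots to $\Sigma$.
It is \emph{proper} if, within each group, it is injective on the left slots and
injective on the right slots. It has a \emph{hit} if $z(u)\sim z(v)$ for a left
slot $u$ and a right slot $v$ of the same group.

\begin{definition}
An \emph{encoding} into a Boolean query $Q$, with \emph{overhead} $c_0$, maps
each assignment $z$ to a tuple $E(z)$ of input lists so that:
\begin{enumerate}
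\item the lengths of the lists do not depend on $z$, and sum to at most $c_0N$;
\item the row at each position is either constant or a function of the value of
one fixed slot; and
\item if $z$ is proper, then $E(z)$ is an enumeration of a database, and $Q$ is
true in that database if and only if $z$ has a hit.
\end{enumerate}
\end{definition}

Given a plan and an encoding, the \emph{run on $z$} is the computation of the
plan on $E(z)$. For an integer $\ell\ge1$, we divide the steps of each FCM into
consecutive \emph{segments} of $\ell$ steps, where the last segment may be
shorter.

\begin{definition}
The \emph{$\ell$-transcript} of $z$ consists of, for every FCM of the plan, its
sequence of actions in the run on $z$ and its state at the start of each
segment.
\end{definition}

A transcript determines the lengths of all lists, the cursor positions at every
step, and the answer. It does not record how the sorts permute their rows.

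\begin{theorem}[Transcript Theorem]\label{thm:transcript}
For every plan $P$ and every $c_0\ge1$ there are constants $C\ge1$ and
$\delta>0$ with the following property. Suppose that $P$ computes $Q$, and take
any parameters, any encoding into $Q$ with overhead $c_0$, and any $\ell\ge1$
with $4C^2\ell\le d$. Then every run has at most $CN$ FCM steps, and the set
$\mathcal T$ of $\ell$-transcripts of proper assignments satisfies
\[
\log|\mathcal T|\ \ge\ N\Bigl(\frac{\delta}{2}\log p-2C-4\Bigr).
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:transcript}.
\end{proof}

\section{Transcript Theorem Proof}\label{sec:transcript}

We first establish two facts about incidences. We then show that every run keeps
two large sets of slots apart, and that runs doing so in the same way can be
combined. A counting argument finishes the proof.

\subsection{Incidences}

\begin{lemma}\label{lem:many}
At least $(D/2)^{2N}$ assignments are proper and have no hit.
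\end{lemma}
\begin{proof}
In each group, fill the left slots one by one, and then the right slots. A left
slot must avoid at most $d$ values. A right slot must avoid at most
$d+dp^k\le 2dp^k\le D/2$ values.
\end{proof}

The next lemma is an instance of the expander mixing lemma \cite{ac}. The case
$k=1$ is a familiar bound on point--line incidences \cite{vinh}.

\begin{lemma}\label{lem:mixing}
If $A,B\subseteq\Sigma$ and no element of $A$ is incident with an element of
$B$, then $\min(|A|,|B|)\le D/\sqrt p$.
\end{lemma}
\begin{proof}
Let $G$ be the symmetric $0/1$ matrix of $\sim$ for $k=1$. The entry of $G^2$ at
$((a,b),(a',b'))$ counts the $t\in\F_p$ with $b-b'=(a-a')t$. It equals $p$ on
the diagonal, $1$ if $a\ne a'$, and $0$ otherwise. Thus
$G^2=p\,\mathrm{Id}+\one\one^{\mathsf T}-K$, where $K$ has entry $1$ if $a=a'$
and $0$ otherwise. Since $K$ is positive semidefinite, the eigenvalues of $G$ on
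the orthogonal complement of the all-ones vector $\one$ have absolute value at
most $\sqrt p$. Also $G\one=p\one$.

For general $k$ the matrix of $\sim$ is $G^{\otimes k}$. It has eigenvalue $p^k$
on $\one$, and its other eigenvalues have absolute value at most $p^{k-1/2}$.
Splitting the indicator vectors of $A$ and $B$ along $\one$ and its complement
gives
\[
0=\one_A^{\mathsf T}G^{\otimes k}\one_B
\ \ge\ p^k\,\frac{|A||B|}{D}-p^{k-1/2}\sqrt{|A||B|}.
\]
Hence $\sqrt{|A||B|}\le D/\sqrt p$.
\end{proof}

\subsection{Sources and Windows}

Consider the run on an assignment $z$. A \emph{position} is a place in an input
list or in the result of an operation. We give each position a set of slots, its
\emph{sources}, as follows.
\begin{itemize}
\item An input position has as its only source the slot on which its row
depends. If the row is constant, it has no source.
\item A position written by an FCM has all the sources of the positions under
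the cursors in the step that writes it.
\item A position in the result of a sort has the sources of the position from
which its row was moved.
\end{itemize}
Sources ignore the information that passes through states and cursor movements.
The transcript will account for that information.

The run has two kinds of \emph{windows}. For each segment of an FCM, the
positions under the cursors during its steps form a window. For each sort, any
two adjacent positions of the result form a window. We write $\src(W)$ for the
set of all sources of positions in a window $W$.

\begin{lemma}\label{lem:size}
There is an integer $C\ge1$, depending only on $P$ and $c_0$, such that every
run has at most $CN$ positions and at most $CN$ FCM steps, and
\[
\max_W|\src(W)|\le C\ell,\qquad \sum_W|\src(W)|\le CN.
\]
\end{lemma}
\begin{proof}
Let $\kappa\ge2$ bound the number of cursors of each machine. If the lists
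available so far have total length $L$, the next operation produces at most
$\kappa L+1$ rows and, if it is an FCM, takes at most that many steps. It
multiplies the largest number of sources of a position by at most $\kappa$. As
the number of operations is fixed, there is an integer $c$ such that there are
at most $cN$ positions and at most $cN$ steps, and each position has at most $c$
sources.

A window has at most $\kappa\ell$ positions. The sizes of the windows sum to at
most $\kappa cN+2cN\le 2\kappa cN$. So $C:=2\kappa c^2$ works.
\end{proof}

We fix this $C$ and put $\delta:=2^{-8C-1}$.

\subsection{Separated Pairs}

\begin{definition}
Let $I$ be a set of left slots and $J$ a set of right slots. The pair $(I,J)$ is
\emph{separated for $z$} if, in the run on $z$, no set $\src(W)$ meets both $I$
and $J$. Its \emph{weight} is $\sum_{i\in[m]}\min(|I_i|,|J_i|)$, where $I_i$ and
$J_i$ are the parts of $I$ and $J$ in group $i$.
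\end{definition}

The random coloring in the next proof is a standard device from lower bounds for
branching programs \cite{bjs}.

\begin{lemma}\label{lem:separate}
If $4C^2\ell\le d$, then every assignment has a separated pair of weight at
least $\delta N$.
\end{lemma}
\begin{proof}
A \emph{candidate} is a pair $(u,v)$ of a left and a right slot in the same
group. There are $Nd$ candidates. Call a slot \emph{heavy} if it belongs to
$\src(W)$ for more than $4C$ windows $W$. By Lemma~\ref{lem:size} at most $N/4$
slots are heavy, so at most $Nd/4$ candidates contain a heavy slot. The number
of candidates with both slots in one set $\src(W)$ is at most
\[
\sum_W|\src(W)|^2\le C^2\ell N\le Nd/4.
\]
At least $Nd/2$ candidates therefore have neither defect.

Color each window red or blue, independently and uniformly. Let $I$ consist of
the left slots that are in $\src(W)$ for no blue window $W$, and $J$ of the
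right slots that are in $\src(W)$ for no red window $W$. Then $(I,J)$ is
separated. For a candidate without defects, membership in $I\times J$ prescribes
the colors of at most $8C$ windows, with no conflict. Consequently, some coloring
satisfies
\[
\sum_i|I_i||J_i|\ \ge\ 2^{-8C}Nd/2=\delta Nd.
\]
It remains to note that $|I_i||J_i|\le d\min(|I_i|,|J_i|)$.
\end{proof}

Let $(I,J)$ be separated for $z$. No position then has sources in both $I$ and
$J$. Indeed, an input position has at most one source, the sources of a position
written by an FCM lie in some $\src(W)$, and a sort only moves sets of sources
around. We mark a position \emph{left} if it has a source in $I$, \emph{right}
if it has a source in $J$, and \emph{neutral} otherwise. We call this the
\emph{marking} of the run. No window contains both a left and a right position.

\subsection{Combining Two Runs}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
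Let $(I,J)$ be separated for both $z$ and $z'$. Suppose that $z$ and $z'$ agree
outside $I\cup J$, and have the same $\ell$-transcript and the same marking. Let
$z''$ agree with $z$ on the left slots and with $z'$ on the right slots. Then
$z''$ has this $\ell$-transcript as well.
\end{lemma}
\begin{proof}
Throughout, marks refer to the common marking of $z$ and $z'$. By induction
along the plan, we show that each FCM produces the given transcript on $z''$,
and that each list has the following properties.
\begin{enumerate}
\item[(a)] A neutral position holds the same row in the runs on $z$ and $z'$.
\item[(b)] In the run on $z''$ the list has the same length as in those two
runs. Its left and neutral positions hold the same rows as on $z$, and its right
positions hold the same rows as on $z'$.
\end{enumerate}

\paragraph{Input lists.}
Each row depends on at most one slot. Both properties follow because $z=z'$
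outside $I\cup J$, while $z''=z$ outside $J$ and $z''=z'$ outside $I$.

\paragraph{Machines.}
The runs on $z$ and $z'$ have the same actions and cursor positions. If an
output position is neutral, so are all positions under the cursors when it is
written. By (a) for the earlier lists, that step has the same view in both runs.
It also has the same action, so it writes the same row. This proves (a).

Now we go through the segments in order. Assume that the run on $z''$ enters a
segment with the state and cursor positions given by the transcript, as it does
for the first segment. Suppose first that the window of the segment has no right
position. By (b) for the earlier lists, all its positions hold the same rows on
$z''$ as on $z$. Step by step, the machine then behaves exactly as on $z$. It
takes the same actions, writes the same rows, and reaches the state recorded for
the next segment, if there is one. The positions written are left or neutral, so
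they satisfy (b).

Otherwise the window has no left position. By (a) and (b) for the earlier lists,
the same argument applies with $z'$ in place of $z$. The positions written are
now right or neutral. They satisfy (b), where for the neutral ones we use (a).

\paragraph{Sorts.}
An \emph{item} is a row of the list to be sorted, together with its position in
that list. The item carries the mark of this position. Order items by the
preorder of the sort, breaking ties by position. This is a linear order, and the
sort lists its items increasingly. The positions of the result with a given mark
receive exactly the items with that mark, in increasing order.

By induction, the neutral items are the same in all three runs. Since $z$ and
$z'$ have the same neutral positions in the result, each of these positions
receives the same item on $z$ as on $z'$. This proves (a).

Form a sequence $Z$ by taking the sorted items of the run on $z$ at the left and
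neutral positions, and those of the run on $z'$ at the right positions. By
induction, $z''$ has the same left items as $z$ and the same right items as
$z'$. Hence $Z$ is a permutation of the items of the run on $z''$.

Two adjacent positions of $Z$ form a window, so they are not marked one left and
one right. If neither is right, they hold the same items as in the sorted
sequence for $z$. If neither is left, they hold the same items as in the sorted
sequence for $z'$. In both cases the two items are in increasing order. Thus $Z$
is increasing, and so it is the sorted sequence for $z''$. This proves (b).
\end{proof}

\subsection{Counting}

For every proper assignment $z$ without a hit, choose a separated pair $(I,J)$
of weight at least $\delta N$, using Lemma~\ref{lem:separate}. Divide these
assignments into classes according to their transcript, the chosen pair, and the
resulting marking. The transcript determines the set of positions, so there are
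at most $|\mathcal T|\cdot2^{2N}\cdot3^{CN}$ classes.

We \textbf{claim} that each class has at most $D^{2N}p^{-\delta N/2}$ members.
Fix a class, with pair $(I,J)$, and fix the values of the slots outside
$I\cup J$. Let $\mathcal Z$ consist of the members of the class with these
values. For each group $i$, put
\[
A_i:=\{z(u)\mid z\in\mathcal Z,\ u\in I_i\},\qquad
B_i:=\{z(v)\mid z\in\mathcal Z,\ v\in J_i\}.
\]
Suppose that $z(u)\sim z'(v)$ for some $z,z'\in\mathcal Z$, $u\in I_i$ and
$v\in J_i$. The assignment $z''$ of Lemma~\ref{lem:exchange} is proper, because
all its left values come from $z$ and all its right values from $z'$. It has a
hit, so $P$ accepts $E(z'')$. But it has the same transcript as $z$, and $P$
rejects $E(z)$. This is a contradiction.

Hence Lemma~\ref{lem:mixing} applies to $A_i$ and $B_i$, and
\[
|\mathcal Z|\le\prod_i|A_i|^{|I_i|}|B_i|^{|J_i|}
\le\prod_i D^{|I_i|+|J_i|}\,p^{-\min(|I_i|,|J_i|)/2}
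\le D^{|I|+|J|}\,p^{-\delta N/2}.
\]
Summing over the $D^{2N-|I|-|J|}$ choices of values outside $I\cup J$ proves the
claim. Together with Lemma~\ref{lem:many}, we obtain
\[
(D/2)^{2N}\le|\mathcal T|\cdot2^{2N}\cdot3^{CN}\cdot D^{2N}p^{-\delta N/2}.
\]
Taking logarithms gives Theorem~\ref{thm:transcript}.\qed

\section{Dichotomy Theorem Proof}\label{sec:dichotomy}

The implication $(1)\Rightarrow(2)$ is known. An acyclic Boolean CQ is evaluated
by selections followed by semijoins from the leaves to the root of its tree
\cite{yannakakis}, and every semijoin algebra query is computed by a composition
of sorts and FCMs with $O(1)$ bits \cite{fcm}. A last machine tests whether the
result for some disjunct is nonempty. The implication $(2)\Rightarrow(3)$ is
immediate.

For $(3)\Rightarrow(1)$, we encode the incidence problem into any query with a
cyclic disjunct. We then choose the data elements so that a given bounded plan
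has few transcripts.

\subsection{Encodings into Cyclic Queries}

\begin{lemma}\label{lem:labels}
Let $q$ be a cyclic CQ. For some $h\ge1$, one can give some variables of $q$ a
label from $\{\lx,\ly\}\cup[h]$ so that the following hold, where
$\Lambda(\alpha)$ is the set of labels occurring in an atom $\alpha$.
\begin{enumerate}
\item The variables with any given label induce a nonempty connected subgraph of
the primal graph.
\item No $\Lambda(\alpha)$ contains all labels.
\item There are atoms $\alpha_1,\alpha_2,\alpha_3$ with
$\Lambda(\alpha_1)=\{\lx\}\cup[h]$, $\Lambda(\alpha_2)=\{\ly\}\cup[h]$, and
$\Lambda(\alpha_3)\supseteq\{\lx,\ly\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there is a chordless cycle $v_1,\dots,v_r$ with $r\ge4$. Take
$h=1$, and label $v_1$ by $\lx$, $v_2$ by $\ly$, and $v_3,\dots,v_r$ by $1$. No
atom contains three variables of the cycle. Atoms containing the edges $v_rv_1$,
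$v_2v_3$ and $v_1v_2$ give (3).

Otherwise some clique is contained in no atom. Take a minimal one. It has $h+2$
variables for some $h\ge1$, and we label them bijectively. Each of its proper
subsets is contained in an atom, which gives (3).
\end{proof}

\begin{lemma}\label{lem:encode}
Let $Q$ be a reduced Boolean UCQ with a cyclic disjunct. There are integers
$h,c_0\ge1$ such that, for every prime $p\ge5$, the incidence problem with
\[
k=1,\qquad m=p^{4h},\qquad d=\lfloor p/4\rfloor
\]
has an encoding into $Q$ with overhead $c_0$. Its data elements can be taken
from any prescribed subset of $\U$ of size $c_0p^4$.
\end{lemma}
\begin{proof}
Let $q$ be a cyclic disjunct, labeled as in Lemma~\ref{lem:labels}. Let $c_0$
bound both its number of atoms and its number of variables. The labels $\lx$ and
$\ly$ will take values in $\Sigma$, and the labels in $[h]$ values in $[p^4]$.
We identify the groups with the maps $[h]\to[p^4]$.

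Given an assignment $z$, we list for each atom $\alpha$ some \emph{admissible}
valuations $\mu$ of $\Lambda(\alpha)$.
\begin{itemize}
\item If $\Lambda(\alpha)=\{\lx\}\cup[h]$, there is one for each left slot $u$.
Its restriction to $[h]$ is the group of $u$, and $\mu(\lx)=z(u)$.
\item If $\Lambda(\alpha)=\{\ly\}\cup[h]$, there is likewise one for each right
slot.
\item If $\Lambda(\alpha)\supseteq\{\lx,\ly\}$, we take all $\mu$ with
$\mu(\lx)\sim\mu(\ly)$.
\item In the remaining cases, we take all $\mu$.
\end{itemize}
The first two cases give $N$ valuations each. In the last two cases the
valuations do not depend on $z$, and $\Lambda(\alpha)$ either equals $[h]$ or
omits an element of $[h]$. As $|\Sigma|^2=p^4$, there are then at most
$p^{4h}\le N$ valuations.

For $\alpha=R(v_1,\dots,v_r)$ and each of its admissible valuations $\mu$, put
the row
\[
(\langle v_1,e_1\rangle,\dots,\langle v_r,e_r\rangle)
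\]
in the list for $R$, at a position that does not depend on $z$. Here $e_j$ is
the value under $\mu$ of the label of $v_j$, or $*$ if $v_j$ has no label.
Relations not occurring in $q$ are empty. There are at most $c_0p^4$ possible
pairs $\langle v,e\rangle$, and we identify them with distinct elements of the
prescribed set. The first two conditions on an encoding clearly hold. A row of
$R$ determines its atom and its valuation, so there are no duplicates when $z$
is proper.

A hit gives a valuation of all labels whose restriction to every
$\Lambda(\alpha)$ is admissible. This yields a homomorphism from $q$ to the
database.

Conversely, let $\varphi$ be a homomorphism from some disjunct of $Q$ to the
database. The map $\pi\colon\langle v,e\rangle\mapsto v$ is a homomorphism from
the database to $q$. Since $Q$ is reduced, the disjunct must be $q$, and
$\pi\circ\varphi$ is an automorphism of $q$. Replacing $\varphi$ by
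$\varphi\circ(\pi\circ\varphi)^{-1}$, we may assume that
$\varphi(v)=\langle v,e_v\rangle$ for every variable $v$. Each atom $\alpha$ is
then mapped to a row created for $\alpha$ itself. In particular, $e_v=e_w$
whenever $v$ and $w$ share an atom and have the same label. By property~(1) of
Lemma~\ref{lem:labels}, the values $e_v$ define a single valuation of all
labels. Its restrictions for $\alpha_1$, $\alpha_2$ and $\alpha_3$ are
admissible, which means that $z$ has a hit.
\end{proof}

\subsection{Choosing the Data Elements}

Fix a plan $P$, and let $\U_0$ be the finite set of constants in its actions.
The \emph{type} of a view specifies which cursors show $\bot$, which entries
equal which constants from $\U_0$, and all equalities and order relations among
the other entries. The number of types depends only on $P$.

For $s\in\Nat$, the \emph{$s$-outcome} of a step is the pair of its action and
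its new state if that state has at most $s$ register bits. Otherwise it is a
special symbol. A machine has finitely many $s$-outcomes.

\begin{lemma}\label{lem:ramsey}
For all $s,e\in\Nat$ there is a set $H\subseteq\U\setminus\U_0$ of size $e$ with
the following property. For each machine of $P$ and each state with at most $s$
register bits, the $s$-outcome on a view with entries in $H\cup\U_0$ depends
only on the type of that view.
\end{lemma}
\begin{proof}
Let $r$ bound the number of entries in a view. Given a type and an $r$-element
set $F\subseteq\U\setminus\U_0$, there is exactly one view of that type whose
entries outside $\U_0$ form an initial segment of $F$. Color $F$ by the table of
$s$-outcomes on these views, for all machines, all states with at most $s$ bits,
and all types. There are finitely many colors. By Ramsey's theorem there is a
set $H^+$ of size $e+r$ whose $r$-element subsets all have the same color.

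Let $H$ consist of the $e$ smallest elements of $H^+$. Every subset of $H$ with
at most $r$ elements is an initial segment of an $r$-element subset of $H^+$. So
the outcome on any view over $H\cup\U_0$ is listed, under its type, in the
common color.
\end{proof}

\subsection{Bounded Plans Fail on Cyclic Queries}

Suppose that $Q$ has a cyclic disjunct and is computed by a plan $P$ that is
bounded by a function $f$. Take $h$ and $c_0$ from Lemma~\ref{lem:encode}, and
then $C$ and $\delta$ from Theorem~\ref{thm:transcript}. Let $p\ge16C^2$ be a
prime, with the other parameters as in Lemma~\ref{lem:encode}, and let $\ell=1$.
Apply Lemma~\ref{lem:ramsey} with $s=f(c_0N)$ and $e=c_0p^4$, and use the
resulting set $H$ for the data elements of the encoding.

Consider the run on a proper assignment. Every state has at most $s$ register
bits. Every entry of every list lies in $H\cup\U_0$, because operations only
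copy entries and constants. By induction on the steps, the sequence of types of
the views therefore determines all states and actions, and hence the transcript.
This sequence has length at most $CN$. Thus
\[
\log|\mathcal T|\le C'N
\]
for a constant $C'$ that depends on $P$ and $c_0$, but not on $p$. For large $p$
this contradicts Theorem~\ref{thm:transcript}, and
Theorem~\ref{thm:dichotomy} follows.\qed

\section{Space Theorem Proof}\label{sec:space}

Here we use long segments, so that a transcript contains few states.

\begin{lemma}\label{lem:space}
Let $P$ compute $Q$, and let $c_0\ge1$. There is $\varepsilon>0$ such that the
following holds whenever $p$ and $d$ are sufficiently large. For every encoding
$E$ into $Q$ with overhead $c_0$, the plan uses at least $\varepsilon d\log p$
bits on $E(z)$ for some proper $z$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $P$ and $c_0$. Suppose that $P$ uses
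at most $s$ bits on every $E(z)$ with $z$ proper. Take
$\ell=\lfloor d/(4C^2)\rfloor$, so that $\ell\ge d/(8C^2)$ for large $d$.

A run has at most $CN$ steps, so there are $2^{O(N)}$ possible sequences of
actions. The number of segments is $O(N/\ell+1)=O(m)$, and each segment starts
in one of $2^{O(s+1)}$ states. Hence $\log|\mathcal T|=O(md+m(s+1))$. On the
other hand, Theorem~\ref{thm:transcript} gives
$\log|\mathcal T|=\Omega(md\log p)$ for large $p$. Dividing by $m$, we obtain
$s=\Omega(d\log p)$.
\end{proof}

\paragraph{The prism query.}
Take $k=3$, $m=1$ and $d=\lfloor p^3/4\rfloor$, and identify $\F_p^2$ with
$[p^2]$. An element of $\Sigma$ is then a row with three entries. Let $R$ list
the values of the left slots, and $S$ those of the right slots. Let $T$ list the
$p^3$ pairs $((a,b),(a',b'))$ with $b+b'=aa'$. This is an encoding into $\prism$
with $2d+p^3\le 10N$ rows.

For large $n$, Bertrand's postulate gives a prime $p=\Theta(n^{1/3})$ with
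$2p^3\le n$. The encoded databases then have at most $n$ tuples and entries in
$[n]$. By Lemma~\ref{lem:space},
$s_P(n)=\Omega(p^3\log p)=\Omega(n\log n)$.

\paragraph{Other cyclic queries.}
Use the encoding of Lemma~\ref{lem:encode} with data elements in $[c_0p^4]$. Put
$\gamma=1/(4h+1)$, and choose a prime $p=\Theta(n^\gamma)$ with
$c_0p^{4h+1}\le n$. Again the databases have at most $n$ tuples and entries in
$[n]$. Lemma~\ref{lem:space} gives $s_P(n)=\Omega(n^\gamma\log n)$. This
completes the proof of Theorem~\ref{thm:space}.\qed

\section{Queries with Free Variables}\label{sec:free}

A CQ $q(\bar u)$ may have a nonempty tuple $\bar u$ of distinct free variables,
each occurring in some atom. A plan computes $q(\bar u)$ if its last list
contains exactly the answers. We call $q(\bar u)$ \emph{minimal} if every
endomorphism that fixes $\bar u$ is an automorphism. Every CQ is equivalent to a
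minimal one \cite{cm}.

\begin{corollary}
A minimal CQ $q(\bar u)$ is computed by a bounded plan if and only if it is
acyclic and some atom contains all of $\bar u$.
\end{corollary}
\begin{proof}
If both conditions hold, root the tree of $q$ at such an atom. Then $q$ is
evaluated by selections, semijoins and a final projection, so the upper bound of
\cite{fcm} applies.

Conversely, let a bounded plan compute $q$, and let $r$ be the length of
$\bar u$. Give each free variable $M$ possible values and each other variable
one value, using disjoint sets of values for different variables. Form the
database of all instantiations of the atoms. The query has at least $M^r$
answers. If no atom contained all of $\bar u$, the database would have
$O(M^{r-1})$ tuples. This is impossible, since the output of a plan has linear
size.

Now add an atom $R'(\bar u)$ with a new relation name, and regard the result as
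a Boolean CQ $q'$. Its endomorphisms fix $\bar u$, so it is a core. A bounded
plan computes $q'$: run the plan for $q$, sort its output and $R'$, and look for
a common row. By Theorem~\ref{thm:dichotomy}, $q'$ is acyclic. The variables of
the new atom lie within an atom of $q$, so the characterization in
Section~\ref{sec:prelims} shows that $q$ is acyclic too.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is the study of \textbf{finite cursor machines} by Grohe et
al.~\cite{fcm}, which supplies the model, the problem, and the upper bound in our
dichotomy. Their main lower bound shows that a Boolean semijoin query cannot be
computed by a single $o(n)$-FCM, even on sorted inputs. Schweikardt \cite{mp2s}
develops that method for automata with forward and backward heads. Those proofs
also combine two runs into a third, using a part of the input that no pair of
cursors compares. They do not cover intermediate sorts, and indeed their hard
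queries become easy when sorting is unrestricted. The sorting case of our
Exchange Lemma is what removes this restriction.

Among other models of \textbf{external memory and streams}, surveyed in
\cite{survey}, the read/write streams of Grohe, Hernich and Schweikardt
\cite{ghs} permit intermediate results. Their lower bounds, also proved by
combining runs, concern $o(\log n)$ head reversals and apply to sorting itself.
Aggarwal et al.~\cite{strsort} add a sorting primitive to streaming algorithms.
Their passes can write memory contents to the output stream. An FCM cannot do
so, and our results do not extend to that model.

Our counting argument follows the \textbf{rectangle method} for branching
programs of Borodin, Razborov and Smolensky \cite{brs}, Beame, Jayram and Saks
\cite{bjs}, and Ajtai \cite{ajtai}. From there we take the division into segments
and the search for two large sets of inputs that are never read together. The
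sources of a position are a form of data lineage \cite{lineage}. The use of
Ramsey's theorem to reduce arbitrary tests to comparisons goes back to Yao
\cite{yao} and to Moran, Snir and Manber \cite{msm}.

In \textbf{fine-grained complexity}, acyclicity characterizes the minimal Boolean
CQs that a random access machine evaluates in linear time, assuming the hardness
of detecting triangles and hypercliques \cite{bdg,bb,cs,mengel}. The distinction
between chordless cycles and uncovered cliques in Lemma~\ref{lem:labels}, and the
tagging of values by variables in Lemma~\ref{lem:encode}, come from that
literature. We obtain the same boundary without assumptions, in a more
restricted model.

Finally, \textbf{unconditional lower bounds for joins} are known in other
settings. Leinders and Van den Bussche \cite{lvdb} show that relational algebra
expressions with linear intermediate results are confined to the semijoin
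algebra. Plans are not so confined; they can, for instance, compare
cardinalities. The bounds for triangle enumeration in external memory \cite{ps}
and for tuple-based parallel computation \cite{bks} use the requirement that
result tuples be produced. A plan for a Boolean query only has to produce one
bit.

\section{Conclusion and Future Work}\label{sec:concl}

A fixed number of scans and sorts does not suffice for the Boolean relational
algebra. For unions of conjunctive queries, acyclicity marks the exact limit.

Several questions remain. On small data elements, our bound for the triangle
query is polynomial but far below the bound for $\prism$. We do not know whether
every cyclic core needs $\Omega(n\log n)$ bits. We have also considered only
deterministic plans. A bound for randomized plans would seem to require many
combined assignments with a hit, where our argument needs just one. Lastly, it
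would be interesting to extend the dichotomy to conjunctive queries with
negation or with order comparisons.

\end{document}
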